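\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title{Linear strands and Betti numbers of Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be a field, $B=k[x_1,\ldots,x_n]$, and $A=B/J$, where $J$ is a homogeneous ideal contained in $(x_1,\ldots,x_n)^2$. Write $\mm$ for the maximal graded ideal of $A$. If $I\ne0$ is an ideal of $A$ generated by forms of one degree $c\ge1$, then the Rees algebra $R=A[It]$ and the associated graded ring $G=R/IR$ are standard graded $k$-algebras. Herzog, Popescu and Trung [HPT, Theorem 3.5] gave the bounds
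\begin{equation}\label{old}
\reg(A)\le\reg(R)\le\max\{\reg(A)+1,\reg(G)\}.
\end{equation}
For $I=\mm$ this leaves two values. Their main theorem [HPT, Theorem 5.7] says that the larger one is taken exactly when $a_i(A)+i=\reg(A)$ and $a_i(A)\le-2$ for some $i$, where $a_i(A)$ is the top degree of $H^i_\mm(A)$. In this paper we turn (\ref{old}) into an equality outside one borderline case, and for $I=\mm$ we determine the whole Betti table of $R$.

Our first result is that
$$\reg(R)=\begin{cases}\reg(G)&\text{if } c=1,\\
\max\{\reg(A),\reg(G)-c+2\}&\text{if } c\ge2,\end{cases}$$
whenever $\reg(G)\ne\reg(A)+c-1$ (Theorems \ref{higher} and \ref{linear}). In the borderline case $\reg(G)=\reg(A)+c-1$, the regularity of $R$ is $\reg(A)$ or $\reg(A)+1$, and both values occur for every $c$. For $c=1$ we give a necessary and sufficient condition which separates them. This extends the main theorem of [HPT] from $\mm$ to all ideals generated by linear forms. For $c\ge2$ we have no such condition.

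Our principal result concerns the Betti numbers. Put $T_{q,d}=\Tor^B_q(A,k)_d$ and let $\Lambda$ be the exterior algebra of $k^n$. The linear entries of the minimal free resolution of $A$ define maps
$$\partial:\Lambda^i\otimes T_{q,d}\To\Lambda^{i+1}\otimes T_{q-1,d-1},$$
which have divided powers $\partial^{(m)}$. For $I=\mm$ we prove, over every field, that the bigraded Betti numbers of $R$ are
$$\beta_{p,(a,b)}(R)=\dim\Ker\Phi^{a,b}_p+\dim\Coker\Phi^{a,b}_{p+1},$$
where
$$\Phi_p^{a,b}=\big(\partial^{(j-i)}\big):\ \bigoplus_{i\le a}\Lambda^i\otimes T_{p-i,a+b-i}\To\bigoplus_{j>b}\Lambda^j\otimes T_{p-j,a+b-j}$$
(Theorem \ref{betti}). In characteristic zero the block matrix can be replaced by single powers of $\partial$ (Theorem \ref{charzero}). So the Betti table of $R$ depends only on the linear part of the resolution of $A$. The formula is a special case of an exact sequence which holds for every ideal generated by linear forms (Theorem \ref{sequence}).

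It follows that each row of the Betti table of $A$ contributes to the same row and to the next row of the table of $R$. We decide for every row whether the second contribution is zero (Corollary \ref{rows}). The main theorem of [HPT] is the case of the last row. We also obtain a sharp upper bound for all Betti numbers of $R$, which is attained by every complete intersection (Corollary \ref{bound}), and a criterion for $R$ to have property $N_p$ (Corollary \ref{Np}).

The linear maps cannot be eliminated from these results. In Theorem \ref{gin} we exhibit ideals $J$ with the same Betti numbers as their generic initial ideals, for which the two Rees algebras have different regularity and arbitrarily distant $a^*$-invariants. This answers both parts of the question at the end of [HPT] in the negative.

Let us say what was known. The algebra $A[\mm t]$ is the Segre product of $A$ with a polynomial ring in two variables. Its local cohomology, computed in [HPT], is therefore also given by the K\"unneth formula of Goto and Watanabe [GW]. Its defining equations are described in [HPT, Proposition 1.1], and for $J=0$ it is resolved by the Eagon--Northcott complex [EN]. Weaver [W] has studied Rees algebras of maximal ideals of hypersurface rings, including their regularity. Rubei [Ru] proved that the Segre embedding of a product of complex projective lines satisfies $N_3$, and that the failure of $N_p$ passes from a variety to its Segre products. Her $N_3$ theorem follows from Corollary \ref{Np} in every characteristic. We know of no earlier formula for the higher Betti numbers of $A[\mm t]$ for general $A$. The description of linear strands as modules over an exterior algebra is standard, see [EFS] and [E2, Chapter 7]. The two exact sequences of Section 2 go back to Huneke [Hu] and are the main tool of [HPT]. Finally, the known equality between the regularities of $R$ and $G$ with respect to the degree in $t$ alone (see [T]) concerns a different invariant.

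\section{Koszul homology and linear strands}

This section fixes the notation and collects three facts about contractions.

For a finitely generated graded module $M$ over a standard graded $k$-algebra, $H^i(M)$ denotes local cohomology with support in the maximal graded ideal and $a_i(M)$ its top degree. We put $a^*(M)=\max_i a_i(M)$ and $\reg(M)=\max_i\{a_i(M)+i\}$. Row $r$ of the Betti table of $M$ consists of the spaces $\Tor_q(M,k)_{q+r}$, computed over a polynomial ring over which $M$ is finitely generated. By [EiG], $\reg(M)$ is the index of the last nonzero row.

Let $K$ be the Koszul complex of $A$. It is the exterior algebra over $A$ on $e_1,\ldots,e_n$, with differential $\delta(e_l)=x_l$. Its homology is $T=\Tor^B(A,k)=\bigoplus T_{q,d}$, where $q$ is the homological and $d$ the internal degree. We put $\beta_{q,d}(A)=\dim T_{q,d}$ and call
$$T^r=\bigoplus_qT_{q,q+r}$$
the $r$th {\it linear strand} of $A$.

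Let $\iota_l$ be the odd $A$-linear derivation of $K$ with $\iota_l(e_l)=1$ and $\iota_l(e_m)=0$ for $m\ne l$. These contractions have square zero and anticommute with each other, hence with $\delta=\sum x_l\iota_l$. They induce maps $\iota_l:T_{q,d}\to T_{q-1,d-1}$. Thus each $T^r$ is a module over the exterior algebra $E$ on $\iota_1,\ldots,\iota_n$. For $s\le n$ let $E_s$ be the subalgebra generated by $\iota_1,\ldots,\iota_s$.

Let $(\mathbb F,\varphi)$ be the minimal free resolution of $A$ over $B$ and $\nn=(x_1,\ldots,x_n)\subset B$. The congruence $\varphi\equiv\sum x_lD_l$ modulo $\nn^2\mathbb F$ defines maps $D_l:\mathbb F_q\otimes k\to\mathbb F_{q-1}\otimes k$, which record the linear entries of $\varphi$. The next lemma is well known.

\begin{Lemma}\label{linearpart}
Under the usual isomorphism $T\cong\mathbb F\otimes k$ one has $\iota_l=-D_l$.
\end{Lemma}

\begin{proof}
Let $K'$ be the Koszul complex of $B$. Represent a class of $T$ by a cycle $w_0+w_1+\cdots$ of $K'\otimes\mathbb F$ with $w_i\in K'_i\otimes\mathbb F_{q-i}$. It corresponds to the residue of $w_0$ in $\mathbb F_q\otimes k$. The contraction $\iota_l\otimes1$ anticommutes with the total differential and is compatible with the map $K'\otimes\mathbb F\to K$. So the contracted class corresponds to the residue of $\iota_lw_1$. Now reduce the cycle condition $\sum x_l\iota_lw_1+\varphi(w_0)=0$ modulo $\nn^2\mathbb F_{q-1}$.
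\end{proof}

\begin{Lemma}\label{top}
Let $\rho=\reg(A)$ and $d=q+\rho$. The number of minimal generators of the $E$-module $T^\rho$ which lie in $T_{q,d}$ is $\dim H^{n-q}(A)_{d-n}$.
\end{Lemma}

\begin{proof}
Each $\mathbb F_i$ is generated in degrees at most $i+\rho$. Hence $\Hom(\mathbb F_{q-1},B)_{-d}=0$, and $\Hom(\mathbb F_q,B)_{-d}$ is the dual space of $T_{q,d}$. For $\lambda$ in this space, $\lambda\varphi$ kills the generators of $\mathbb F_{q+1}$ of degree at most $d$, and sends a generator $w$ of degree $d+1$ to $\sum x_l\lambda(D_lw)$. By Lemma \ref{linearpart}, $\Ext^q_B(A,B)_{-d}$ is therefore dual to $T_{q,d}/\sum_l\iota_lT_{q+1,d+1}$. By local duality [BH, Theorem 3.6.19] it is also dual to $H^{n-q}(A)_{d-n}$.
\end{proof}

Fix $s$ with $1\le s\le n$. Let $\Lambda$ be the exterior algebra over $k$ on $g_1,\ldots,g_s$, each of homological and internal degree one. For an $E_s$-module $Z$ define operators on $\Lambda\otimes Z$ by
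$$\partial_l(\omega\otimes z)=\omega g_l\otimes\iota_lz,\qquad l=1,\ldots,s.$$
They commute and have square zero. Let $\partial^{(m)}$ be the $m$th elementary symmetric function of $\partial_1,\ldots,\partial_s$, with $\partial^{(m)}=0$ for $m<0$, and put $\partial=\partial^{(1)}$. Then $\partial^m=m!\,\partial^{(m)}$. The operator
$$\Theta=\prod_{l=1}^s(1+\partial_l)=\sum_{m\ge0}\partial^{(m)}$$
is invertible and functorial in $Z$. We write $[s]=\{1,\ldots,s\}$, and $e_\sigma$ for the product of the $e_l$, $l\in\sigma$, in increasing order. The same notation is used for other exterior variables.

\begin{Lemma}\label{shear}
Let $Z$ be the exterior algebra on $e_1,\ldots,e_m$, $m\ge s$, over a commutative $k$-algebra $D$. View $\Lambda\otimes Z$ as the exterior algebra over $D$ on the $g_l$ and the $e_l$, and put $u_l=e_l+g_l$ for $l\le s$.

\noindent{\rm(i)} $\Theta$ is the $D$-algebra automorphism which sends $e_l$ to $u_l$ for $l\le s$ and fixes the other generators.

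\noindent{\rm(ii)} The products $u_\tau e_\sigma$ form a $D$-basis of $\Lambda\otimes Z$. Those with $|\tau|\le b$ form a basis of $\Lambda^{\le b}\otimes Z$.
\end{Lemma}

\begin{proof}
Extend $\iota_l$ to an odd derivation which kills $g_1,\ldots,g_s$. Then $\partial_l=g_l\iota_l$ is an even derivation with values in the ideal $(g_l)$, whose square is zero. So $1+\partial_l$ is an algebra homomorphism, and (i) follows by evaluating on the generators.

The $u_l$ and $e_l$ form another basis of the space of linear elements. Both $\Lambda^{\le b}\otimes Z$ and the span of the $u_\tau e_\sigma$ with $|\tau|\le b$ equal the $Z$-submodule generated by all products of at most $b$ linear elements. This gives (ii).
\end{proof}

\section{Regularity for ideals generated in one degree}

Let $I$ be minimally generated by forms $f_1,\ldots,f_s$ of degree $c$. We present $R$ as a quotient of $S=k[x_1,\ldots,x_n,y_1,\ldots,y_s]$ by $y_l\mapsto f_lt$, and put $\deg x_l=(1,0)$ and $\deg y_l=(0,1)$. Then $R_{(a,b)}=(I^b)_{a+cb}\,t^b$, and the standard grading is by $a+b$. In the bidegrees $(a,0)$ the Koszul complex of $R$ over $S$ coincides with $K$. Hence
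\begin{equation}\label{retract}
\Tor^S_p(R,k)_{(a,0)}=T_{p,a},
\end{equation}
which gives the inequality $\reg(A)\le\reg(R)$ of [HPT].

Let $R_+=\bigoplus_{b>0}I^bt^b$. Division by $t$ maps $R_+$ isomorphically onto $IR$ and raises the standard degree by $c-1$. So there are exact sequences of graded modules
\begin{gather}
0\To R_+\To R\To A\To0,\label{seq1}\\
0\To R_+(1-c)\To R\To G\To0.\label{seq2}
\end{gather}
In [HPT, Section 3] the second sequence is used without the shift $1-c$, which is accurate only for $c=1$. Keeping the shift leads to estimates in both directions.

\begin{Proposition}\label{estimates}
{\rm(i)} $a_i(G)\le\max\{a_i(R),\ a_{i+1}(R)+c-1,\ a_i(A)+c-1\}$.

\noindent{\rm(ii)} If $c\ge2$, then $a_i(R)\le\max\{a_i(A),\ a_{i-1}(G)-c+1\}$.
\end{Proposition}

\begin{proof}
Sequence (\ref{seq2}) gives $a_i(G)\le\max\{a_i(R),a_{i+1}(R_+)+c-1\}$, and (\ref{seq1}) gives $a_{i+1}(R_+)\le\max\{a_i(A),a_{i+1}(R)\}$. This proves (i).

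For (ii), suppose that $d=a_i(R)>a_i(A)$. Then $H^i(R_+)_d\ne0$ by (\ref{seq1}). In the exact sequence
$$H^{i-1}(G)_{d+c-1}\To H^i(R_+)_d\To H^i(R)_{d+c-1}$$
the last term is zero because $c\ge2$. Hence $a_{i-1}(G)\ge d+c-1$.
\end{proof}

\begin{Theorem}\label{higher}
Assume that $c\ge2$.

\noindent{\rm(i)} If $\reg(G)\ne\reg(A)+c-1$, then $\reg(R)=\max\{\reg(A),\reg(G)-c+2\}$.

\noindent{\rm(ii)} If $\reg(G)=\reg(A)+c-1$, then $\reg(A)\le\reg(R)\le\reg(A)+1$.

\noindent{\rm(iii)} $\max\{a^*(R),a^*(A)\}=\max\{a^*(G)-c+1,a^*(A)\}$.
\end{Theorem}

\begin{proof}
Add $i$ to the inequalities of Proposition \ref{estimates} and take maxima. With (\ref{retract}) we get
\begin{gather*}
\reg(A)\le\reg(R)\le\max\{\reg(A),\reg(G)-c+2\},\\
\reg(G)\le\max\{\reg(R)+c-2,\reg(A)+c-1\}.
\end{gather*}
The first line proves (ii), and also (i) when $\reg(G)<\reg(A)+c-1$. When $\reg(G)>\reg(A)+c-1$, the second line gives $\reg(R)\ge\reg(G)-c+2$, which completes (i). Taking maxima without adding $i$ gives (iii).
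\end{proof}

\noindent{\bf Example.} Both values in (ii) occur for every $c\ge2$. Let $A=k[x_1,x_2]$. For $I=(x_1^c)$, the ring $R$ is a polynomial ring and $G$ is a hypersurface of degree $c$. So $\reg(R)=0$ and $\reg(G)=c-1$. For $I=\mm^c$, the ring $R$ is the coordinate ring of a rational normal scroll, so $\reg(R)=1$. Here too $\reg(G)=c-1$, since any other value would contradict (i).

\section{Ideals generated by linear forms}

We now treat the case $c=1$, where the Koszul homology of $R$ can be described directly. After a change of coordinates, $I=(x_1,\ldots,x_s)$. We set $I^j=A$ for $j\le0$.

The $I$-adic filtration of $K$ consists of the subcomplexes
$$K^b=\bigoplus_{\sigma\subset[n]}I^{\,b-|\sigma\cap[s]|}e_\sigma=\sum_{j\ge0}I^{b-j}(e_1,\ldots,e_s)^jK.$$
Let $F^bT$ be the image of $H(K^b)$ in $T$, and $F^bT^r=F^bT\cap T^r$. For $l\le s$ we have $\iota_lK^b\subset K^{b-1}$, hence $\iota_lF^bT\subset F^{b-1}T$.

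\begin{Lemma}\label{filtered}
If $d-q>\reg(G)$, then $H_q(K^b)_d=0$ for all $b$. In particular, $\reg(A)\le\reg(G)$.
\end{Lemma}

\begin{proof}
The complex $\bigoplus_{j\ge0}K^j/K^{j+1}$ is the Koszul complex of $G$ on the initial forms of $x_1,\ldots,x_n$, which are a basis of the linear forms of $G$. So $H_q(K^j/K^{j+1})_d=0$ for all $j$. Since $K^j$ vanishes in internal degree $d$ for $j>d$, descending induction on $j$ proves the first claim. The second is the case $b=0$.
\end{proof}

For $b\ge0$ let $\Phi^b$ be the composite
$$\Lambda\otimes H(K^b)\To\Lambda\otimes T\stackrel{\Theta}{\To}\Lambda\otimes T\To\Lambda^{>b}\otimes T,$$
where the first map is induced by $K^b\subset K$ and the last is the projection. It preserves the homological and the internal degree.

\begin{Theorem}\label{sequence}
For all $p$, $a$ and $b\ge0$ there is an exact sequence
$$0\To(\Coker\Phi^b)_{p+1,a+b}\To\Tor_p^S(R,k)_{(a,b)}\To(\Ker\Phi^b)_{p,a+b}\To0.$$
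\end{Theorem}

\begin{proof}
Let $C=\Lambda\otimes K$, regarded as a differential graded algebra with $\delta(g_l)=0$. The elements $u_l=e_l+g_l$ satisfy $\delta(u_l)=x_l$. Consider the subcomplexes
$$P=\bigoplus_{\tau,\sigma}I^{\,b-|\tau|}u_\tau e_\sigma,\qquad
Q=\bigoplus_{|\tau|\le b,\ \sigma}A\,u_\tau e_\sigma,$$
where $\tau\subset[s]$ and $\sigma\subset[n]$. Their intersection is $\bigoplus_{|\tau|\le b,\,\sigma}I^{b-|\tau|}u_\tau e_\sigma$. This is the part of $t$-degree $b$ of the Koszul complex of $R$ on $x_1,\ldots,x_n,y_1,\ldots,y_s$, with $u_l$ the exterior variable belonging to $y_l$. Thus
$$H_p(P\cap Q)_{a+b}=\Tor^S_p(R,k)_{(a,b)}.$$
Since $I^{b-|\tau|}=A$ for $|\tau|>b$, we have $P+Q=C$. So the sequence
$$0\To P\cap Q\To P\To C/Q\To0$$
is exact.

By Lemma \ref{shear}(ii), $C/Q=\Lambda^{>b}\otimes K$, whose homology is $\Lambda^{>b}\otimes T$. By Lemma \ref{shear}(i), $\Theta$ is an algebra automorphism of $C$. It commutes with $\delta$ because $\delta(u_l)=\delta(e_l)$. It maps
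$$\Lambda\otimes K^b=\sum_{j\ge0}I^{b-j}(e_1,\ldots,e_s)^jC
\quad\text{onto}\quad
\sum_{j\ge0}I^{b-j}(u_1,\ldots,u_s)^jC=P.$$
Therefore $H(P)\cong\Lambda\otimes H(K^b)$, and this isomorphism identifies $H(P)\to H(C/Q)$ with $\Phi^b$. The long exact homology sequence gives the assertion.
\end{proof}

The map $\Phi^b$ is the direct sum of its restrictions $\Phi^{b,r}$ to the parts where the internal degree exceeds the homological degree by $r$. The target of $\Phi^{b,r}$ is $\Lambda^{>b}\otimes T^r$. In Theorem \ref{sequence}, the kernel of $\Phi^{b,r}$ contributes to row $r$ of the Betti table of $R$, and its cokernel to row $r+1$. The next lemma says when these cokernels vanish.

\begin{Lemma}\label{onto}
Fix $r$. The maps $\Phi^{b,r}$ are surjective for all $b\ge0$ if and only if the $E_s$-module $T^r$ is generated by $F^{s-1}T^r$.
\end{Lemma}

\begin{proof}
For $b=s-1$ the target is $g_{[s]}\otimes T^r$. The component of $\Theta(g_\tau\otimes z)$ in this space is $\pm g_{[s]}\otimes\iota_{[s]\setminus\tau}z$. So the image of $\Phi^{s-1,r}$ is $g_{[s]}\otimes E_sF^{s-1}T^r$, and the condition is necessary.

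Conversely, let $z\in F^{s-1}T^r$ and $b\ge0$. It suffices to prove that
\begin{equation}\label{inclusion}
\Lambda\otimes E_sz\ \subset\ \Lambda^{\le b}\otimes T^r+\Theta(\Lambda\otimes F^bT^r).
\end{equation}
Let $Z$ be the exterior algebra over $k$ on $e_1,\ldots,e_s$. It is a free $E_s$-module with basis $e_{[s]}$, so there is an $E_s$-linear map $\pi:Z\to T^r$ with $\pi(e_{[s]})=z$. The component $Z_j$ is obtained from $e_{[s]}$ by $s-j$ contractions. Hence $\pi(Z_j)\subset F^{j-1}T^r$, and $\pi(Z_{>b})\subset F^bT^r$.

By Lemma \ref{shear}, $\Theta(\Lambda\otimes Z_{>b})$ is the ideal $(u_1,\ldots,u_s)^{b+1}$. It is spanned by the $u_\tau e_\sigma$ with $|\tau|>b$, and the remaining $u_\tau e_\sigma$ span $\Lambda^{\le b}\otimes Z$. Thus
$$\Lambda\otimes Z=\Lambda^{\le b}\otimes Z+\Theta(\Lambda\otimes Z_{>b}).$$
Applying $1\otimes\pi$, which commutes with $\Theta$, we obtain (\ref{inclusion}).
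\end{proof}

\begin{Theorem}\label{linear}
Let $I$ be generated by $s$ independent linear forms and put $\rho=\reg(A)$. If $\reg(G)=\rho$ and the $E_s$-module $T^\rho$ is not generated by $F^{s-1}T^\rho$, then $\reg(R)=\reg(G)+1$. In all other cases $\reg(R)=\reg(G)$.
\end{Theorem}

\begin{proof}
Proposition \ref{estimates}(i) with $c=1$ gives $\reg(G)\le\max\{\reg(R),\rho\}=\reg(R)$. By Lemma \ref{filtered}, the kernels in Theorem \ref{sequence} contribute only to rows of index at most $\reg(G)$, and $\rho\le\reg(G)$. The cokernels contribute only to rows of index at most $\rho+1$. So $\reg(R)>\reg(G)$ holds if and only if $\reg(G)=\rho$ and some $\Phi^{b,\rho}$ is not surjective, and then $\reg(R)=\rho+1$. Now apply Lemma \ref{onto}.
\end{proof}

\noindent{\bf Example.} If $s=1$, then $F^{s-1}T=T$. So $\reg(R)=\reg(G)$ for every ideal generated by one linear form, whether or not it is a zerodivisor. If $x_1,\ldots,x_s$ is a regular sequence and $s\ge2$, then $G$ is a polynomial ring over $A/I$ and $\reg(G)=\reg(A)$. The complexes $K^j/K^{j+1}$ are exact for $j\ge1$, so $F^1T=0$ and $\reg(R)=\reg(A)+1$.

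\section{The Betti table of the Rees algebra of the maximal ideal}

For the rest of the paper $I=\mm$, so $s=n$. We write $\beta_{p,(a,b)}(R)$ for the dimension of $\Tor^S_p(R,k)_{(a,b)}$, and $\beta_{p,N}(R)$ for the sum of these numbers over $a+b=N$. Exchanging $x_l$ and $y_l$ for all $l$ gives an automorphism of $R$, so $\beta_{p,(a,b)}(R)=\beta_{p,(b,a)}(R)$.

For $a,b\ge0$ let
$$\Phi_p^{a,b}:\ \bigoplus_{i\le a}\Lambda^i\otimes T_{p-i,a+b-i}\To\bigoplus_{j>b}\Lambda^j\otimes T_{p-j,a+b-j}$$
be the map whose component from the $i$th to the $j$th summand is $\partial^{(j-i)}$. By Lemma \ref{linearpart} it is determined by the linear entries of the minimal free resolution of $A$.

\begin{Theorem}\label{betti}
Over any field, and for all $p,a,b\ge0$,
$$\beta_{p,(a,b)}(R)=\dim\Ker\Phi_p^{a,b}+\dim\Coker\Phi_{p+1}^{a,b}.$$
\end{Theorem}

\begin{proof}
For $I=\mm$, the complex $K^b$ is the part of $K$ of internal degree at least $b$. Hence
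\begin{equation}\label{Fb}
H(K^b)=F^bT=\bigoplus_{d\ge b}\bigoplus_qT_{q,d}.
\end{equation}
Since $a+b-i\ge b$ means $i\le a$, the component of $\Phi^b$ of homological degree $p$ and internal degree $a+b$ is $\Phi_p^{a,b}$. The formula now follows from Theorem \ref{sequence}.
\end{proof}

When the factorials are invertible, the formula can be simplified. For $0\le a\le b$ put
$$\psi_p^{a,b}=\partial^{\,b-a+1}:\ \Lambda^a\otimes T_{p-a,b}\To\Lambda^{b+1}\otimes T_{p-b-1,a-1}$$
and
$$m_p(a,b)=\dim\Ker\psi_p^{a,b}+\dim\Coker\psi_{p+1}^{a,b}.$$

\begin{Theorem}\label{charzero}
Assume that the characteristic of $k$ is zero or greater than $n$. Then, for $a\le b$,
$$\beta_{p,(a,b)}(R)=\sum_{h=0}^am_p(a-h,b+h).$$
Consequently
$$\beta_{p,N}(R)=\sum_{0\le a\le b,\ a+b=N}(b-a+1)\,m_p(a,b).$$
\end{Theorem}

\begin{proof}
Put $W_i=\Lambda^i\otimes T_{p-i,a+b-i}$. Then $\psi_p^{a-h,b+h}$ maps $W_{a-h}$ to $W_{b+1+h}$. Also $W_i=0$ unless $0\le i\le\min\{n,a+b\}$. So the source and the target of $\Phi_p^{a,b}$ are the direct sums of the sources and the targets of the maps $\psi_p^{a-h,b+h}$, $0\le h\le a$. By Theorem \ref{betti}, the first formula will follow once we show, for all $p$, that
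\begin{equation}\label{ranks}
\rank\Phi_p^{a,b}=\sum_{h=0}^a\rank\psi_p^{a-h,b+h}.
\end{equation}

The operator $\partial$ on $\bigoplus W_i$ is nilpotent and homogeneous of degree one, so it has a homogeneous Jordan basis. We may therefore check (\ref{ranks}) on one block, with basis $w_u,\ldots,w_v$, where $w_i\in W_i$, $\partial w_i=w_{i+1}$ for $i<v$, and $\partial w_v=0$. On this block both sides are zero unless $u\le a$ and $b<v$. In that case put $\mu=\min\{a-u+1,v-b\}$. The map $\psi_p^{a-h,b+h}$ has rank one on the block if $h<\mu$ and is zero otherwise. So the right side is $\mu$.

On the same block $\Phi_p^{a,b}$ has the matrix $\big(1/(j-i)!\big)$ with $u\le i\le a$ and $b<j\le v$, whose rank is at most $\mu$. Take the rows $j=b+1,\ldots,b+\mu$ and the columns $i=a-\mu+1+\kappa$ with $0\le\kappa<\mu$. Multiply row $j$ by $\xi_j!$, where $\xi_j=j-a+\mu-1\le n$. The entries become
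$$\xi_j(\xi_j-1)\cdots(\xi_j-\kappa+1),$$
the values at $\xi_j$ of monic polynomials of degrees $\kappa=0,\ldots,\mu-1$. The resulting determinant is the Vandermonde determinant of the $\xi_j$, which are distinct in $k$. Hence the rank is $\mu$, and (\ref{ranks}) holds.

For the second formula, use the symmetry in $a$ and $b$. The term $m_p(a,b)$ occurs once for each of the $b-a+1$ bidegrees $(a',b')$ with $a'+b'=N$ and $a',b'\ge a$.
\end{proof}

The following corollaries hold in every characteristic unless stated otherwise.

\begin{Corollary}\label{rows}
Row $r$ of the Betti table of $R$ is nonzero if and only if $T^r\ne0$, or the $E$-module $T^{r-1}$ has a minimal generator of internal degree at most $n-2$.
\end{Corollary}

\begin{proof}
If $T^r\ne0$, row $r$ is nonzero by (\ref{retract}). If $T^r=0$, only the cokernels of the maps $\Phi^{b,r-1}$ contribute to this row. By Lemma \ref{onto} and (\ref{Fb}), they all vanish if and only if $T^{r-1}$ is generated by its elements of internal degree at least $n-1$.
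\end{proof}

Take $r=\reg(A)+1$. By Lemma \ref{top}, the condition then says that $H^i(A)_{\reg(A)-i}\ne0$ for some $i$ with $\reg(A)-i\le-2$. This is [HPT, Theorem 5.7(ii)].

We can also locate the contributions to the next row. Let $a\le b$, and let $\Lambda^j\otimes T_{q,d}$ be a nonzero summand of the target of $\Phi_{p+1}^{a,b}$. Then $b<j\le n$ and $j+d=a+b$, so
\begin{equation}\label{position}
d\le a-1\le j-2\le n-2.
\end{equation}
As $p=q+j-1$, the space $T_{q,d}$ can contribute to the next row only in the homological degrees $q+d+1\le p\le q+n-1$.

For an integer $x$ we write $x_+=\max\{x,0\}$.

\begin{Corollary}\label{bound}
For all $p$ and $N$,
$$\beta_{p,N}(R)\le\sum_{i=0}^n\binom ni\Big[(N-2i+1)_+\,\beta_{p-i,N-i}(A)+(2i-N-1)_+\,\beta_{p+1-i,N-i}(A)\Big].$$
Equality holds for all $p$ and $N$ if and only if every $\iota_l$ vanishes on $T_{q,d}$ for all $q$ and all $d\le n-1$. In particular, equality holds if the minimal free resolution of $A$ has no linear entries, for instance if $A$ is a complete intersection.
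\end{Corollary}

\begin{proof}
By symmetry we may compute each $\beta_{p,(a,b)}(R)$ with the smaller index first. In Theorem \ref{betti}, bound the kernel by the source and the cokernel by the target. Among the pairs $(a,b)$ with $a+b=N$, the summand $\Lambda^i\otimes T_{p-i,N-i}$ is counted for the $(N-2i+1)_+$ pairs with $\min\{a,b\}\ge i$. A nonzero summand $\Lambda^i\otimes T_{p+1-i,N-i}$ is counted for the $(2i-N-1)_+$ pairs with $\max\{a,b\}<i$. This gives the bound. It is always attained if and only if $\Phi_p^{a,b}=0$ for all $p$ and all $a\le b$.

Each component of such a map is a sum of nonempty products of the $\partial_l$. By (\ref{position}), the last factor applies a contraction to some $T_{q,d}$ with $d\le n-1$. So the stated condition is sufficient. Conversely, let $z\in T_{q,d}$ with $d\le n-1$ and $\iota_lz\ne0$. Choose $\tau\subset[n]\setminus\{l\}$ with $|\tau|=d$. Then $\partial(g_\tau\otimes z)\ne0$, and so $\Phi_{q+d}^{d,d}\ne0$.

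The last assertion follows from Lemma \ref{linearpart}.
\end{proof}

\noindent{\bf Example.} Let $n=4$. If $J$ is generated by one quadric, the corollary gives
$$\beta_{1,2}(R)=9,\quad\beta_{2,3}(R)=16,\quad\beta_{3,4}(R)=9,\quad\beta_{4,6}(R)=1.$$
For a smooth quadric these are the familiar Betti numbers of $\mathbb P^1\times\mathbb P^1\times\mathbb P^1$.

If $J$ defines the twisted cubic, then $\beta_{1,2}(A)=3$ and $\beta_{2,3}(A)=2$. The bounds for row 1 are $15,40,45,24,8$, and the only nonzero bound in row 2 is $\beta_{4,6}(R)\le3$. The only nonzero map $\Phi_p^{a,b}$ with $a\le b$ is $\Phi_5^{3,3}=\partial:\Lambda^3\otimes T_{2,3}\to\Lambda^4\otimes T_{1,2}$, and it is surjective. So $R$ has the Betti numbers $15,40,45,24,5$ in row 1 and none in row 2, as expected for a scroll of degree six.

\medskip
Recall that $A$ has {\it property $N_p$} if $T_{q,d}=0$ for $q\le p$ and $d\ge q+2$. The property is defined for $R$ in the same way.

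\begin{Corollary}\label{Np}
The algebra $R$ has property $N_p$ if and only if $A$ has property $N_p$ and $\Phi^{a,b}_{a+b-1}$ is surjective for all $a,b$ with $3\le a\le b$ and $a+b\le p+2$. In particular, for $p\le3$ the algebra $R$ has $N_p$ if and only if $A$ does.

If the characteristic is zero or greater than $n$, the surjectivity condition is equivalent to the surjectivity of
$$\partial^{\,b-a+1}:\ \Lambda^a\otimes T_{b-1,b}\To\Lambda^{b+1}\otimes T_{a-2,a-1}$$
for the same pairs $(a,b)$.
\end{Corollary}

\begin{proof}
By (\ref{retract}), $N_p$ for $R$ implies $N_p$ for $A$. So assume that $A$ has $N_p$. Let $i\le p$, $a\le b$ and $a+b\ge i+2$. The source of $\Phi_i^{a,b}$ is zero. The target of $\Phi_{i+1}^{a,b}$ involves only spaces $T_{q,d}$ with $q\le i$ and $d-q=a+b-i-1$. It is therefore zero unless $a+b=i+2$. In that case a nonzero $T_{q,d}=T_{q,q+1}$ has $d\ge2$, and (\ref{position}) gives $a\ge3$. Theorem \ref{betti} now yields the criterion. For $p\le3$ there are no pairs $(a,b)$ to consider.

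The last statement follows from (\ref{ranks}), because $T_{a-2,a-1}=0$ for $a\le2$.
\end{proof}

Starting from $k[x_1,x_2]$ and repeatedly taking the Rees algebra of the maximal ideal, one obtains the coordinate rings of the Segre products of projective lines. So these rings have property $N_3$ over every field. Over $\mathbb C$ this is the theorem of Rubei [Ru].

\section{Generic initial ideals}

In this section $k$ has characteristic zero. Let $\Gin(J)$ be the generic initial ideal of $J$ for the reverse lexicographic order. Put $A'=B/\Gin(J)$, and let $R'$ be the Rees algebra of the maximal graded ideal of $A'$. It is asked at the end of [HPT] whether $\reg(R)=\reg(R')$ and $a^*(R)=a^*(R')$ always hold.

We use two known results. First, $\Gin(J)$ is strongly stable, and $A'$ has the same Hilbert function, regularity and depth as $A$ ([BS]; see also [E1]). Second, by [HPT, Theorem 4.2],
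\begin{equation}\label{kunneth}
\dim H^i(R)_a=\begin{cases}(a+1)\dim H^i(A)_a&\text{if }a\ge-1,\\
(-a-1)\dim H^{i-1}(A)_a&\text{if }a\le-2.\end{cases}
\end{equation}
The same formula holds for $A'$ and $R'$. The construction below, by idealization of a syzygy module, follows the first example of [HPT, Section 4], which its authors attribute in spirit to Goto.

\begin{Theorem}\label{gin}
For every $m\ge3$ there is an ideal $J$ such that $J$ and $\Gin(J)$ have the same graded Betti numbers, while
$$\reg(R)=1,\quad\reg(R')=2,\qquad a^*(R)=-m,\quad a^*(R')=-2.$$
\end{Theorem}

\begin{proof}
Let $D=k[z_1,\ldots,z_m]$, and let $Z$ be the kernel of the map $D(-1)^m\to D$ given by the variables. The module $L=Z(1)$ has rank $m-1$ and is generated in degree one. So the idealization $A=D\ltimes L$ is a standard graded algebra of dimension $m$ and multiplicity $m$. Write $A=B/J$ with $n=\dim A_1$.

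Consider the exact sequence $0\to Z\to D(-1)^m\to D\to k\to0$. It shows that for $i<m$ the only nonzero $H^i(Z)$ is $H^2(Z)=k$, in degree zero. It also shows that $H^m(Z)$ embeds in $H^m(D(-1))^m$. Since $A=D\oplus L$ as a $D$-module, $H^2(A)$ is concentrated in degree $-1$, we have $a_m(A)=-m$, and all other $H^i(A)$ vanish. Thus $\depth A=2$ and $\reg(A)=1$. By (\ref{kunneth}), the only nonzero local cohomology module of $R$ is $H^{m+1}(R)$, and its top degree is $-m$. Hence $\reg(R)=1$ and $a^*(R)=-m$.

Since $\reg(A')=1$, both $J$ and $\Gin(J)$ are generated by quadrics and have linear resolutions. Their Hilbert functions agree, so their Betti numbers agree.

Put $h=n-m$. The strongly stable ideal $\Gin(J)$ has height $h$, so its radical is $(x_1,\ldots,x_h)$. Being generated by quadratic monomials, it contains $x_h^2$, and hence $(x_1,\ldots,x_h)^2$. As a module over $D'=k[x_{h+1},\ldots,x_n]$ we therefore have
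$$A'\cong D'\oplus\bigoplus_{l=1}^h(D'/Q_l)(-1),$$
where $Q_l$ is generated by the variables $x_j$ with $j>h$ and $x_lx_j\in\Gin(J)$. If $D'/Q_l$ has dimension $i$, then $i\ge\depth A'=2$. The only nonzero local cohomology module of $(D'/Q_l)(-1)$ is the $i$th, and it is nonzero exactly in the degrees at most $1-i$. In particular, no $H^i(A')$ has a nonzero element of degree $\ge0$.

Some $D'/Q_l$ has dimension two because $\depth A'=2$. Some $Q_l$ is zero because $A'$ has multiplicity $m>1$. Hence $H^2(A')_{-2}\ne0$ and $H^m(A')_{1-m}\ne0$. By (\ref{kunneth}) we get $a^*(R')=-2$ and $H^{m+1}(R')_{1-m}\ne0$. So $\reg(R')\ge2$, and equality holds by Theorem \ref{linear}.
\end{proof}

\noindent{\bf Example.} For $m=3$ the algebra in the proof is
$$A=k[z_1,z_2,z_3,w_1,w_2,w_3]/\big((w_1,w_2,w_3)^2+(z_1w_1+z_2w_2+z_3w_3)\big),$$
and $\Gin(J)=(x_1,x_2,x_3)^2+(x_1x_4)$.

\medskip
\noindent{\it Remark.} By Theorem \ref{gin}, the number $n$ and the Betti table of $A$ do not determine even the regularity of $R$. So some further information, such as the ranks in Theorem \ref{betti}, must enter any formula for the Betti numbers of $R$.

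\section*{References}

\noindent [BS] D. Bayer and M. Stillman, A criterion for detecting $m$-regularity, Invent. Math. 87 (1987), 1--11.

\noindent [BH] W. Bruns and J. Herzog, Cohen--Macaulay rings, revised edition, Cambridge University Press, 1998.

\noindent [EN] J. A. Eagon and D. G. Northcott, Ideals defined by matrices and a certain complex associated with them, Proc. Roy. Soc. London Ser. A 269 (1962), 188--204.

\noindent [E1] D. Eisenbud, Commutative algebra with a view toward algebraic geometry, Springer, 1995.

\noindent [E2] D. Eisenbud, The geometry of syzygies, Springer, 2005.

\noindent [EFS] D. Eisenbud, G. Fl{\o}ystad and F.-O. Schreyer, Sheaf cohomology and free resolutions over exterior algebras, Trans. Amer. Math. Soc. 355 (2003), 4397--4426.

\noindent [EiG] D. Eisenbud and S. Goto, Linear free resolutions and minimal multiplicity, J. Algebra 88 (1984), 89--133.

\noindent [GW] S. Goto and K. Watanabe, On graded rings I, J. Math. Soc. Japan 30 (1978), 179--213.

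\noindent [HPT] J. Herzog, D. Popescu and N. V. Trung, Gr\"obner bases and regularity of Rees algebras, arXiv:math/0101122; published as Regularity of Rees algebras, J. London Math. Soc. (2) 65 (2002), 320--338. We follow the numbering of the arXiv version.

\noindent [Hu] C. Huneke, On the associated graded ring of an ideal, Illinois J. Math. 26 (1982), 121--137.

\noindent [Ru] E. Rubei, On syzygies of Segre embeddings, Proc. Amer. Math. Soc. 130 (2002), 3483--3493.

\noindent [T] N. V. Trung, The Castelnuovo regularity of the Rees algebra and the associated graded ring, Trans. Amer. Math. Soc. 350 (1998), 2813--2832.

\noindent [W] M. Weaver, Blowups of hypersurfaces, arXiv:2507.10322.

\end{document}
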